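\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathfrak{i}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}

\title[Non-degenerate polynomial potentials]{On non-degenerate polynomial potentials for quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
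Derksen, Weyman and Zelevinsky proved that over an uncountable field every quiver without loops and $2$-cycles carries a non-degenerate potential. Their potential is an infinite sum of cycles, and we settle the question whether a finite sum always suffices. The answer is negative: there is a quiver with ten vertices on which every polynomial potential, over every field, is degenerate. On the other hand, a quiver with a Jacobi-finite potential over $\C$ has a polynomial potential with integer coefficients which is non-degenerate in characteristic zero. This applies to all quivers with a green-to-red sequence, and for these it suffices to test non-degeneracy along that one sequence.
\end{abstract}

\maketitle

\section{Introduction}
Quivers with potential and their mutations were introduced by Derksen, Weyman and Zelevinsky \cite{DWZ1}, and they underlie the additive categorification of skew-symmetric cluster algebras \cite{DWZ2,Amiot,KY,Pla}. The applications require a \emph{non-degenerate} potential, that is, one for which no sequence of mutations leaves a $2$-cycle behind. Over an uncountable field such a potential always exists \cite[Corollary 7.4]{DWZ1}. It is found by avoiding countably many hypersurfaces in the space of all potentials. Hence it is an infinite series, and nothing is known about its coefficients. This leaves open whether every quiver has a non-degenerate \emph{polynomial} potential.

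The question matters in Donaldson--Thomas theory \cite{KS}, where one wants the trace of the potential to be a regular function on the representation spaces. Nagao \cite{Nagao} assumes that the potentials are finite sums. In the work on quantum positivity \cite{Efimov,Davison}, a mutation sequence is fixed first and the potential is chosen to suit it. Hua and Keller \cite{HK} pass to the larger class of analytic potentials. Non-degenerate polynomial potentials are known for special families. These include the quivers of reduced words \cite{BIRS}, of positive braids \cite{CG} and of triangulated surfaces \cite{LF1,LF4}, as well as the exceptional quivers of finite mutation type \cite{GLS,Ladkani}. To our knowledge, neither a counterexample over $\C$ nor a general existence theorem was available.

This note provides both (cf.\ Theorem \ref{t:main}). The quiver in Figure \ref{f:main} has no non-degenerate polynomial potential over any field. In characteristic zero this can only happen if all Jacobian algebras of the quiver are infinite dimensional. Otherwise there is a non-degenerate polynomial potential over $\Q$, so the assumption that the field is uncountable can be dropped as well. Moreover, in characteristic zero a potential which is non-degenerate along one green-to-red sequence is non-degenerate.

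The construction resembles an argument of Fu and Geng \cite{FG}. To build maximal green sequences for the quivers of weighted projective lines, they iterate a short mutation sequence at a double arrow which restores the shape of the quiver. Their induction keeps track of two further vertices which have not been mutated (cf.\ \cite[Lemma 4.1]{FG}). In their setting these two vertices remain unjoined. We run a similar induction on a cycle of four double arrows, where the number of arrows between the two spectators tends to infinity. Two copies of this cycle produce arbitrarily many $2$-cycles, and we show that a polynomial potential cancels only a bounded number of them. The mutation sequence itself is familiar from pyramid partitions \cite{EF}. The existence results rest on the mutation rule for $F$-polynomials \cite{DWZ2} and on Palu's multiplication formula \cite{Palu}.

Section \ref{s:prelim} recalls potentials, decorated representations and green-to-red sequences. In Section \ref{s:squares} we construct the quiver with ten vertices and show that its polynomial potentials are degenerate (Proposition \ref{p:non-existence}). Section \ref{s:main} contains a comparison result for Jacobi-finite potentials (Proposition \ref{p:comparison}) and the proof of the main theorem.

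\subsection*{Conventions}
Quivers are finite and have no loops. They may have $2$-cycles, and a quiver without $2$-cycles is called \emph{$2$-acyclic}. Paths are composed from left to right. The ground field $K$ is arbitrary unless stated otherwise. We write $[b]_+=\max(b,0)$, and $e_1,\dots,e_n$ is the standard basis of $\Z^n$.

\section{Preliminaries}\label{s:prelim}
\subsection{Quivers and mutation}
For a quiver $Q$, let $B(Q)=(b_{ij})$ be the skew-symmetric matrix given by
\[b_{ij}=\#\{\text{arrows } j\to i\}-\#\{\text{arrows } i\to j\}.\]
Let $k$ be a vertex which lies on no $2$-cycle. The \emph{premutation} $\tilde\mu_k(Q)$ is obtained by adding an arrow $[ab]:i\to j$ for each path $i\xrightarrow{a}k\xrightarrow{b}j$, and then replacing each arrow $a$ incident with $k$ by an opposite arrow $a^*$. Its matrix is the Fomin--Zelevinsky mutation $\mu_k(B(Q))$. Deleting $2$-cycles does not change the matrix. If $Q$ is $2$-acyclic, then $\mu_k(Q)$ denotes the $2$-acyclic quiver with matrix $\mu_k(B(Q))$. For a sequence $\ii=(i_1,\dots,i_l)$ of vertices we put $\mu_\ii=\mu_{i_l}\circ\cdots\circ\mu_{i_1}$.

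\subsection{Potentials}\label{ss:potentials}
We follow \cite{DWZ1}. Let $\widehat{KQ}$ be the completed path algebra and $\mm$ the ideal generated by the arrows. A \emph{potential} $W$ is a possibly infinite linear combination of cycles of positive length, taken up to rotation of the cycles. It is \emph{polynomial} if the combination is finite, and \emph{reduced} if it involves no cycle of length two. The \emph{Jacobian algebra} is $\Jac(Q,W)=\widehat{KQ}/J(W)$, where $J(W)$ is the closed ideal generated by the cyclic derivatives of $W$. If it is finite dimensional, then $W$ is \emph{Jacobi-finite}.

A \emph{right equivalence} is an isomorphism of completed path algebras which fixes the vertices and matches the potentials. A pair $(Q,W)$ is \emph{trivial} if its arrows can be listed as $a_1,b_1,\dots,a_m,b_m$ so that $W=\sum a_ib_i$.

\begin{theorem}\cite[Theorem 4.6]{DWZ1}\label{t:splitting}
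Each pair $(Q,W)$ is right equivalent to the direct sum of a trivial pair and a reduced pair. Both summands are unique up to right equivalence.
\end{theorem}

The second summand is the \emph{reduced part} of $(Q,W)$. The terms of length two between vertices $i$ and $j$ form a matrix, with rows indexed by the arrows $i\to j$ and columns by the arrows $j\to i$. Its rank is the number of $2$-cycles between $i$ and $j$ which are deleted in passing to the reduced part.

Suppose that $k$ lies on no $2$-cycle. The quiver $\tilde\mu_k(Q)$ carries the potential
\[\tilde\mu_k(W)=[W]+\sum_{\xrightarrow{a}k\xrightarrow{b}}[ab]\,b^*a^*,\]
where $[W]$ is obtained by writing $[ab]$ for each passage $ab$ through $k$. The \emph{mutation} $\mu_k(Q,W)$ is the reduced part of this pair. Up to right equivalence, it depends only on the reduced part of $(Q,W)$ (cf.\ \cite[Theorem 5.2]{DWZ1}). Mutation preserves Jacobi-finiteness \cite[Corollary 6.6]{DWZ1}. It commutes with extension of the ground field, and with restriction to a full subquiver containing $k$ (cf.\ \cite[Section 2]{LF1}).

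\begin{definition}
Let $Q$ be $2$-acyclic and $\ii=(i_1,\dots,i_l)$ a sequence of vertices. A potential $W$ is \emph{non-degenerate along $\ii$} if the quiver of $\mu_{i_m}\circ\cdots\circ\mu_{i_1}(Q,W)$ is $2$-acyclic for $m=1,\dots,l$. It is \emph{non-degenerate} if this holds for every $\ii$, and \emph{degenerate} otherwise.
\end{definition}

\begin{theorem}\cite[Corollary 7.4]{DWZ1}\label{t:generic}
Let $Q$ be $2$-acyclic and $K$ uncountable. There are countably many non-zero polynomials in the coefficients of a potential such that every potential at which none of them vanishes is non-degenerate. In particular, non-degenerate potentials exist.
\end{theorem}

Over a finite field there is an elementary obstruction, so our question is of interest only for infinite fields.

\begin{example}\label{e:squid}
Let $t\geq 2$ and let $Q_t$ be the quiver attached in \cite{FG} to a weighted projective line with $t$ weights equal to $2$. It has two arrows $a,b:\diamond\to\star$ and arrows $x_i:\star\to i$, $y_i:i\to\diamond$ for $1\leq i\leq t$. The cubic part of a potential is $\sum\ell_ix_iy_i$ with $\ell_i\in Ka+Kb$. Mutating at two distinct vertices $i$ and $j$ creates the quadratic part $\ell_i[x_iy_i]+\ell_j[x_jy_j]$. So non-degeneracy forces the $\ell_i$ to be pairwise linearly independent, which is impossible if $t>|K|+1$.
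\end{example}

\subsection{Decorated representations}
In this subsection $K=\C$, the vertices are $1,\dots,n$, and we follow \cite{DWZ2}. A \emph{decorated representation} $\cM=(M,V)$ of $(Q,W)$ consists of a finite dimensional $\Jac(Q,W)$-module $M$ and finite dimensional vector spaces $V_1,\dots,V_n$. Let $S_i$ be the simple module at $i$. The \emph{$F$-polynomial} of $\cM$ is
\[F_\cM=\sum_{d\in\mathbb{N}^n}\chi(\Gr_d(M))\,y_1^{d_1}\cdots y_n^{d_n},\]
where $\Gr_d(M)$ is the variety of submodules with dimension vector $d$ and $\chi$ is the Euler characteristic. The vectors $h_\cM=(h_i)$ and $g_\cM=(g_i)$ are given by
\begin{equation}\label{eq:g}
h_i=-\dim\Hom(S_i,M),\qquad g_i=h_i+\dim\Ext^1(S_i,M)+\dim V_i.
\end{equation}
Note that $-h_i$ is the coefficient of $y_i$ in $F_\cM$. There is a mutation $\mu_k(\cM)$, which is a decorated representation of $\mu_k(Q,W)$.

\begin{lemma}\cite[Lemma 5.2]{DWZ2}\label{l:dwz}
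Let $Q$ be $2$-acyclic and $\cM'=\mu_k(\cM)$. Then $g_{\cM'}=(g'_i)$ is given by $g'_k=-g_k$ and $g'_j=g_j+[b_{jk}]_+g_k-b_{jk}h_k$ for $j\neq k$. Moreover,
\[(1+y_k)^{h_k}F_\cM(y)=(1+y'_k)^{h_k-g_k}F_{\cM'}(y'),\]
where $y'_k=y_k^{-1}$ and $y'_j=y_jy_k^{[b_{kj}]_+}(1+y_k)^{-b_{kj}}$ for $j\neq k$. In particular, the pair $(g_{\cM'},F_{\cM'})$ is determined by $Q$, $k$ and $(g_\cM,F_\cM)$.
\end{lemma}

This is a statement about a single mutation, and it is proved in \cite{DWZ2} on the level of the premutation. The potential is arbitrary, and $\mu_k(Q,W)$ may have $2$-cycles.

Suppose that $W$ is non-degenerate along $\ii$. Take the decorated representation of $\mu_\ii(Q,W)$ with $M=0$, $V_j=\C$ and $V_i=0$ for $i\neq j$. Mutating it back along $\ii$, we obtain a decorated representation $\cM^\ii_j(W)$ of $(Q,W)$.

\subsection{Green-to-red sequences}
Let $Q$ be $2$-acyclic. The \emph{framed quiver} $\widehat Q$ is obtained by adding a vertex $i^*$ and an arrow $i\to i^*$ for each vertex $i$. The \emph{$C$-matrix} $C_\ii$ of a sequence $\ii$ of vertices of $Q$ is the block $(b_{i^*j})$ of $B(\mu_\ii(\widehat Q))$. The sequence is \emph{green-to-red} if $C_\ii$ has no positive entry. In this case $-C_\ii$ is a permutation matrix \cite[Proposition 2.10]{BDP}. Every maximal green sequence is green-to-red. By tropical duality \cite{NZ}, the $g$-vectors of the cluster reached by $\ii$ are the columns of $G_\ii=(C_\ii^{T})^{-1}$.

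\begin{theorem}\cite[Theorem 5.1 and Section 9]{DWZ2}\label{t:g-vectors}
Let $W$ be a non-degenerate potential over $\C$ and $\cM=\cM^\ii_j(W)$. Then $g_\cM$ is the $j$-th column of $G_\ii$, and $h_i=\min(0,g_i)$ for all $i$.
\end{theorem}

\section{Quivers arising from squares of double arrows}\label{s:squares}
Let $Q^\circ$ be the $2$-acyclic quiver in Figure \ref{f:main}. It consists of two oriented squares of double arrows, joined by the cycle $u\to 1\to w\to 1'\to u$. We shall never mutate at $u$ or $w$.

\begin{figure}[ht]
\[\xymatrix{
3\ar@{=>}[d] & 2\ar@{=>}[l] & u\ar[dl] & 1'\ar[l]\ar@{=>}[d] & 4'\ar@{=>}[l]\\
4\ar@{=>}[r] & 1\ar@{=>}[u]\ar[r] & w\ar[ur] & 2'\ar@{=>}[r] & 3'\ar@{=>}[u]
}\]
\caption{The quiver $Q^\circ$. Each $\Rightarrow$ stands for two arrows.}\label{f:main}
\end{figure}

\subsection{A periodic mutation sequence}
Let $H$ be the full subquiver of $Q^\circ$ on the vertices $1,2,3,4,u,w$. For $s\geq 0$ put
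\[n_s=1^2+3^2+\cdots+(2s-1)^2=\frac{s(4s^2-1)}{3}.\]

\begin{lemma}\label{l:period}
Let $\ii=(1,3,2,4)$. The quiver $\mu_\ii^s(H)$ consists of the square $1\Rightarrow2\Rightarrow3\Rightarrow4\Rightarrow1$ together with
\begin{itemize}
\item $2s+1$ arrows $u\to1$ and $2s$ arrows $2\to u$;
\item $2s+1$ arrows $1\to w$ and $2s$ arrows $w\to4$;
\item $n_s$ arrows $u\to w$.
\end{itemize}
\end{lemma}
\begin{proof}
The case $s=0$ is clear. Assume the statement for $s$ and put $c=2s+1$.

The mutation at $1$ creates $c^2$ arrows $u\to w$, four arrows $4\to2$, $2c$ arrows $u\to2$ and $2c$ arrows $4\to w$. After cancellation there are $c+1$ arrows $u\to2$ and $c+1$ arrows $4\to w$. There are also $c$ arrows $1\to u$ and $c$ arrows $w\to1$. The vertex $3$ is joined to neither $u$ nor $w$. The mutation at $3$ cancels the four arrows $4\to2$, and the square is now $1\Rightarrow4\Rightarrow3\Rightarrow2\Rightarrow1$.

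The vertex $2$ is not joined to $w$. The mutation at $2$ creates four arrows $3\to1$ and $2(c+1)$ arrows $u\to1$. This leaves $c+2$ arrows $u\to1$ and $c+1$ arrows $2\to u$. The vertex $4$ is not joined to $u$. The mutation at $4$ cancels the four arrows $3\to1$, and it leaves $c+2$ arrows $1\to w$ and $c+1$ arrows $w\to4$. The square has regained its original orientation, and $n_s+c^2=n_{s+1}$.
\end{proof}

By symmetry, repeating $(1',3',2',4')$ a total of $s$ times in the other half of $Q^\circ$ produces $n_s$ arrows $w\to u$. A non-degenerate potential has to cancel all of these against the $n_s$ arrows $u\to w$.

\subsection{Potentials of finite width}
To count the possible cancellations, we keep the two halves apart and postpone the cancellation between $u$ and $w$ to the end. Put $V^+=\{1,2,3,4\}$ and $V^-=\{1',2',3',4'\}$.

A \emph{signed quiver} is a quiver $R$ on the vertex set $V^+\cup\{u,w\}\cup V^-$ in which each arrow is declared positive or negative. We require that the positive arrows form a quiver $R^+$ on $V^+\cup\{u,w\}$, and the negative arrows a quiver $R^-$ on $V^-\cup\{u,w\}$. A path is positive, or negative, if all its arrows are.

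We grade $R$ as follows. A positive arrow has degree $1$ if it ends at $w$, and degree $-1$ if it starts at $w$. All other arrows have degree $0$. Then
\begin{equation}\label{eq:degree}
\text{the degree of a path in $R^+$, or in $R^-$, depends only on its endpoints.}
\end{equation}
In particular, the cycles in $R^+$ and in $R^-$ have degree $0$.

\begin{definition}
A potential $W$ on a signed quiver $R$ has \emph{width at most $r$} if it can be written as
\begin{equation}\label{eq:width}
W=W^++W^-+\sum_{j=1}^rp_jq_j+W^{\geq2},
\end{equation}
where
\begin{itemize}
\item $W^+$ and $W^-$ are reduced potentials on $R^+$ and $R^-$;
\item each $p_j$ is a linear combination of positive paths from $u$ to $w$;
\item each $q_j$ is a linear combination of negative paths from $w$ to $u$;
\item $W^{\geq2}$ is a linear combination of cycles of degree at least $2$.
\end{itemize}
All these linear combinations may be infinite.
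\end{definition}

\begin{lemma}\label{l:cancel}
If $W$ has width at most $r$, then the quiver of the reduced part of $(R,W)$ is obtained from $R$ by deleting at most $r$ $2$-cycles, all of them between $u$ and $w$.
\end{lemma}
\begin{proof}
A cycle of length two enters $w$ at most once, so its degree is at most $1$. Hence the quadratic part of $W$ is $\sum_jp_j^{(1)}q_j^{(1)}$, where $p_j^{(1)}$ and $q_j^{(1)}$ are the linear parts of $p_j$ and $q_j$. It only involves arrows between $u$ and $w$, and its rank is at most $r$.
\end{proof}

The main point is that mutation inside one half does not increase the width.

\begin{lemma}\label{l:width}
Let $W$ be a potential of width at most $r$ on a signed quiver $R$. Let $\epsilon\in\{+,-\}$ and let $k\in V^\epsilon$ lie on no $2$-cycle of $R$. Then there is a signed quiver $\bar R$ with a potential $\bar W$ of width at most $r$ such that
\begin{itemize}
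\item[(1)] $B(\bar R^\epsilon)=\mu_k(B(R^\epsilon))$ and $\bar R^{-\epsilon}=R^{-\epsilon}$;
\item[(2)] the reduced part of $(\bar R,\bar W)$ is right equivalent to $\mu_k(R,W)$.
\end{itemize}
\end{lemma}
\begin{proof}
We take $\epsilon=+$. The grading enters only through \eqref{eq:degree}, so the other case is the same with the roles of $p_j$ and $q_j$ exchanged. Write $W$ as in \eqref{eq:width}.

\smallskip
\noindent{\bf Step 1:} \emph{Premutation.}
Declare all new arrows of $\tilde R=\tilde\mu_k(R)$ positive. Then $\tilde R^+=\tilde\mu_k(R^+)$ and $\tilde R^-=R^-$. By \eqref{eq:degree}, the arrow $[ab]$ has the same degree as the path $ab$. We have
\[\tilde\mu_k(W)=\tilde\mu_k(W^+)+W^-+\sum_{j=1}^r[p_j]q_j+[W^{\geq2}],\]
and the cycles in the last summand have degree at least $2$.

\smallskip
\noindent{\bf Step 2:} \emph{Splitting the positive half.}
Apply Theorem \ref{t:splitting} to $(\tilde R^+,\tilde\mu_k(W^+))$. We obtain distinct positive arrows $a_1,b_1,\dots,a_m,b_m$ and an automorphism $\varphi$ of the completed path algebra of $\tilde R^+$, fixing the vertices, such that
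\[\varphi(\tilde\mu_k(W^+))=\sum_{i=1}^ma_ib_i+\bar W^+.\]
Here $\bar W^+$ is reduced and involves none of the $a_i,b_i$. Extend $\varphi$ by the identity on the negative arrows. It preserves degrees by \eqref{eq:degree}. Thus $\tilde\mu_k(W)$ is right equivalent to
\begin{equation}\label{eq:split}
\sum_{i=1}^ma_ib_i+\bar W^++W^-+E,
\end{equation}
where all cycles in $E$ have degree at least $1$, and the part of degree $1$ is $\sum_j\varphi([p_j])q_j$.

\smallskip
\noindent{\bf Step 3:} \emph{Removing the arrows $a_i,b_i$ from $E$.}
Call a term of $E$ \emph{bad} if it contains some $a_i$ or $b_i$. Suppose that all bad terms have degree at least $d\geq1$. Initially this holds with $d=1$. After rotating cycles, the sum of the bad terms is $\sum_i(a_iu_i+v_ib_i)$ with $u_i,v_i\in\mm$. Since $\deg a_i+\deg b_i=0$, the paths in $v_i$ have degree at least $\deg a_i+d$, and those in $u_i$ have degree at least $\deg b_i+d$. Define
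\[\psi_d(a_i)=a_i-v_i,\qquad\psi_d(b_i)=b_i-u_i,\]
and let $\psi_d$ fix all other arrows. Then $\psi_d-\mathrm{id}$ raises degrees by at least $d$. In particular, the linear part of $\psi_d$ is unipotent, so $\psi_d$ is an automorphism. It fixes $\bar W^++W^-$, and it transforms \eqref{eq:split} into an expression of the same form in which $E$ is replaced by
\[\Bigl(E-\sum_i(a_iu_i+v_ib_i)\Bigr)+\sum_iv_iu_i+\bigl(\psi_d(E)-E\bigr).\]
The first summand has no bad terms. The other two only contain cycles of degree at least $d+1$. Hence the new bad terms have degree at least $d+1$, and the part of degree $1$ has merely lost its bad terms.

We repeat this for $d=1,2,3,\dots$. The length of a path is at least its degree, so $\psi_d$ is the identity modulo $\mm^{d-1}$. Therefore the compositions $\psi_d\circ\cdots\circ\psi_1$ converge to an automorphism. It transforms \eqref{eq:split} into $\sum_ia_ib_i+\bar W$, where $\bar W$ involves none of the $a_i,b_i$ and has the form
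\[\bar W=\bar W^++W^-+\sum_{j=1}^r\bar p_jq_j+\bar W^{\geq2}.\]
Here $\bar p_j$ is obtained from $\varphi([p_j])$ by setting all $a_i,b_i$ equal to zero, and the cycles in $\bar W^{\geq 2}$ have degree at least $2$.

Let $\bar R$ be $\tilde R$ without the arrows $a_i,b_i$. Then $\bar W$ has width at most $r$ on $\bar R$, and (1) holds. The pair $(\tilde R,\tilde\mu_k(W))$ is right equivalent to the direct sum of $(\bar R,\bar W)$ and a trivial pair. So (2) follows from Theorem \ref{t:splitting}.
\end{proof}

\subsection{Polynomial potentials on $Q^\circ$}
We regard $Q^\circ$ as a signed quiver whose positive arrows are those of $H$.

\begin{proposition}\label{p:non-existence}
Let $W$ be a potential of width at most $r$ on $Q^\circ$, and choose $s$ with $n_s>r$. Let $\ii$ consist of $s$ copies of $(1,3,2,4)$ followed by $s$ copies of $(1',3',2',4')$. Then $W$ is not non-degenerate along $\ii$. In particular, every polynomial potential on $Q^\circ$ is degenerate.
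\end{proposition}
\begin{proof}
Suppose that $W$ is non-degenerate along $\ii=(i_1,\dots,i_{8s})$. We construct signed quivers $R_m$ with potentials $W_m$ of width at most $r$ such that the reduced part of $(R_m,W_m)$ is right equivalent to $\mu_{i_m}\circ\cdots\circ\mu_{i_1}(Q^\circ,W)$. Start with $(R_0,W_0)=(Q^\circ,W)$. Once $(R_m,W_m)$ is constructed, its reduced part is $2$-acyclic by assumption. By Lemma \ref{l:cancel}, all $2$-cycles of $R_m$ lie between $u$ and $w$. Hence Lemma \ref{l:width} applies at $i_{m+1}$ and yields $(R_{m+1},W_{m+1})$.

By Lemma \ref{l:width}(1) and Lemma \ref{l:period}, the quiver $R_{8s}$ has at least $n_s$ positive arrows $u\to w$ and at least $n_s$ negative arrows $w\to u$. By Lemma \ref{l:cancel}, at least $n_s-r>0$ arrows survive in each direction in the reduced part. This is a contradiction.

Now let $W$ be polynomial. The degree of a cycle in $Q^\circ$ is the number of times it uses the arrow $1\to w$. A cycle of degree $0$ lies in one of the two squares. A cycle of degree $1$ is, after rotation, a positive path from $u$ to $w$ followed by a negative path from $w$ to $u$. So $W$ has width at most $r$, where $r$ is the number of its terms of degree $1$.
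\end{proof}

\begin{remark}
Rational series do no better than polynomials. Suppose that the coefficient in $W$ of a cycle $c_1\cdots c_l$ is $\lambda\rho(c_1)\cdots\rho(c_l)\gamma$, for $N\times N$ matrices $\rho(c)$, a row $\lambda$ and a column $\gamma$. A cycle of degree $1$ has the form $p''qp'$ or $q''pq'$, where $p,p',p''$ are positive and $q,q',q''$ are negative. Its coefficient is linear in the $N^2$ entries of $\rho(q)$ in the first case, and of $\rho(p)$ in the second. Hence $W$ has width at most $2N^2$, and it is degenerate.
\end{remark}

\section{The existence and non-existence of polynomial potentials}\label{s:main}
We turn to the existence results, and we work over $\C$ unless stated otherwise. For a reduced pair $(Q,W)$, let $I_i$ be the injective envelope of $S_i$ among those $\Jac(Q,W)$-modules which are unions of finite dimensional submodules. The potential $W$ is Jacobi-finite if and only if all $I_i$ are finite dimensional. In this case we put
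\[\mathbf{F}(Q,W)=(F_{I_1},\dots,F_{I_n}).\]
We show that these polynomials detect $2$-cycles, and that their behaviour under mutation does not depend on the potential.

\begin{lemma}\label{l:arrows}
Let $(Q,W)$ be reduced and Jacobi-finite. For $i\neq j$, the coefficient of $y_iy_j$ in $F_{I_i}$ is the number of arrows $j\to i$. In particular, $\mathbf{F}(Q,W)$ determines $Q$.
\end{lemma}
\begin{proof}
Every non-zero submodule of $I_i$ contains the socle $S_i$. So the submodules with dimension vector $e_i+e_j$ are parametrized by the projective space of $\Hom(S_j,I_i/S_i)\cong\Ext^1(S_j,S_i)$. Its Euler characteristic is $\dim\Ext^1(S_j,S_i)$. As $W$ is reduced, this is the number of arrows $j\to i$.
\end{proof}

\begin{lemma}\label{l:one-step}
Let $Q$ be $2$-acyclic, $W$ a Jacobi-finite potential and $k$ a vertex. Then $\mathbf{F}(\mu_k(Q,W))$ is determined by $Q$, $k$ and $\mathbf{F}(Q,W)$.
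\end{lemma}
\begin{proof}
In this proof, \emph{known} means determined by $Q$, $k$ and $\mathbf{F}(Q,W)$. Regard $W$ as a potential on the framed quiver $\widehat Q$. It is still Jacobi-finite. Denote the indecomposable injective modules of $(\widehat Q,W)$ by $\widehat I_v$, and those of $\mu_k(\widehat Q,W)$ by $\widehat I'_v$. The only arrow at $i^*$ is $i\to i^*$, so $\widehat I_i=I_i$ and $\widehat I_{i^*}/S_{i^*}\cong I_i$. Hence the polynomials
\[F_{\widehat I_i}=F_{I_i},\qquad F_{\widehat I_{i^*}}=1+y_{i^*}F_{I_i}\]
are known. Moreover, $g_{\widehat I_v}=-e_v$ by \eqref{eq:g}.

Let $\mathcal{C}$ be the cluster category of $(\widehat Q,W)$, with suspension $\Sigma$ and canonical cluster-tilting object $T=\bigoplus_vT_v$ (cf.\ \cite{Amiot}). It is $\Hom$-finite and $2$-Calabi--Yau. Let $T'=\bigoplus_vT'_v$ be the mutation of $T$ at $k$, so that $T'_v=T_v$ for $v\neq k$. We use the following facts.
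\begin{itemize}
\item The endomorphism algebras of $T$ and $T'$ are the Jacobian algebras of $(\widehat Q,W)$ and $\mu_k(\widehat Q,W)$ (cf.\ \cite{KY}).
\item Each object $X$ defines decorated representations $\cM(X)$ and $\cM'(X)$ of these two pairs, with underlying modules $\Hom_{\mathcal C}(T,\Sigma X)$ and $\Hom_{\mathcal C}(T',\Sigma X)$. They satisfy $\cM'(X)=\mu_k(\cM(X))$ up to right equivalence \cite[Proposition 4.1]{Pla}.
\item Put $\hat y_v=\prod_zx_z^{b_{zv}}$, where $(b_{zv})=B(\widehat Q)$. Then
\[P_X=x^{g_{\cM(X)}}F_{\cM(X)}(\hat y)\]
is the cluster character of \cite{Palu} (cf.\ \cite[Section 4]{Pla}). Thus, if $\Ext^1_{\mathcal C}(X,Y)$ is one-dimensional and $E,E'$ are the middle terms of the two non-split triangles between $X$ and $Y$, then $P_XP_Y=P_E+P_{E'}$.
\end{itemize}
The matrix $B(\widehat Q)$ is invertible, and every $F$-polynomial has constant term $1$. So $P_X$ and the pair $(g_{\cM(X)},F_{\cM(X)})$ determine each other.

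By the $2$-Calabi--Yau property, $\cM(\Sigma T_v)=\widehat I_v$ and $\cM'(\Sigma T'_v)=\widehat I'_v$. In particular, all $P_{\Sigma T_v}$ are known. The suspensions of the two exchange triangles between $T_k$ and $T'_k$ give
\[P_{\Sigma T_k}\,P_{\Sigma T'_k}=\prod_{v\to k}P_{\Sigma T_v}+\prod_{k\to v}P_{\Sigma T_v},\]
where the products run over the arrows of $\widehat Q$. Hence $P_{\Sigma T'_v}$ is known for every $v$, and so are the $g$-vector and the $F$-polynomial of $\cM(\Sigma T'_v)$. By Lemma \ref{l:dwz}, the $F$-polynomial of $\widehat I'_v=\mu_k(\cM(\Sigma T'_v))$ is known.

Finally, $\mu_k(Q,W)$ is the restriction of $\mu_k(\widehat Q,W)$ to the vertices of $Q$. Its injective module at $i$ is therefore the largest submodule of $\widehat I'_i$ supported on these vertices. The $F$-polynomial of this submodule is obtained by setting all $y_{j^*}$ equal to zero.
\end{proof}

\begin{proposition}\label{p:comparison}
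Let $W$ and $W'$ be Jacobi-finite potentials on a $2$-acyclic quiver $Q$ with $\mathbf{F}(Q,W)=\mathbf{F}(Q,W')$. If $W'$ is non-degenerate, then so is $W$.
\end{proposition}
\begin{proof}
Let $k$ be a vertex. The pairs $\mu_k(Q,W)$ and $\mu_k(Q,W')$ are reduced and Jacobi-finite. They have the same $\mathbf{F}$ by Lemma \ref{l:one-step}, and hence the same quiver by Lemma \ref{l:arrows}. This quiver is $2$-acyclic because $W'$ is non-degenerate. So the two mutated potentials again satisfy the hypotheses, and we conclude by induction on the length of a mutation sequence.
\end{proof}

\begin{proposition}\label{p:green-to-red}
Let $\ii$ be a green-to-red sequence of $Q$. A potential $W$ which is non-degenerate along $\ii$ is Jacobi-finite and non-degenerate.
\end{proposition}
\begin{proof}
Choose a non-degenerate potential $W'$ by Theorem \ref{t:generic}. Applying Lemma \ref{l:dwz} once for each entry of $\ii$, we see that $\cM^\ii_j(W)$ and $\cM^\ii_j(W')$ have the same $g$-vector and the same $F$-polynomial. Hence they also have the same $h$-vector.

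Fix a vertex $i$. Since $-G_\ii$ is a permutation matrix, Theorem \ref{t:g-vectors} provides an index $j$ for which both vectors are equal to $-e_i$. Let $M$ be the module underlying $\cM^\ii_j(W)$. By \eqref{eq:g}, its socle is $S_i$, and $\Ext^1(S_v,M)=0$ for all $v$. Thus $M$ embeds into $I_i$, and the quotient $I_i/M$ has zero socle. This means that $M=I_i$. The same argument applies to $W'$.

Consequently, both potentials are Jacobi-finite and $\mathbf{F}(Q,W)=\mathbf{F}(Q,W')$. Now apply Proposition \ref{p:comparison}.
\end{proof}

\begin{theorem}\label{t:main}
Let $Q$ be a $2$-acyclic quiver.
\begin{itemize}
\item[(1)] If $Q$ contains $Q^\circ$ as a full subquiver, then over any field every polynomial potential on $Q$ is degenerate.
\item[(2)] If $Q$ has a Jacobi-finite potential over $\C$, then it has a polynomial potential with integer coefficients which is non-degenerate and Jacobi-finite over every field of characteristic zero.
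\item[(3)] If $Q$ has a green-to-red sequence $\ii$, then the conclusion of $(2)$ holds. Moreover, a potential over a field of characteristic zero is non-degenerate if and only if it is non-degenerate along $\ii$.
\end{itemize}
\end{theorem}
\begin{proof}
The restriction of a polynomial potential to $Q^\circ$ is polynomial, and restriction commutes with mutation. So $(1)$ follows from Proposition \ref{p:non-existence}.

For $(2)$, let $W_0$ be Jacobi-finite and $D=\dim\Jac(Q,W_0)$. For a potential $W$ put
\[d_m(W)=\dim\widehat{\C Q}/(J(W)+\mm^m).\]
Let $A$ be the affine space of potentials whose cycles have length at most $D+1$. The algebra $\widehat{\C Q}/(J(W)+\mm^{D+1})$ depends only on the truncation of $W$ in $A$. The inequality $d_{D+1}(W)\leq D$ is a lower bound for the rank of a matrix whose entries are linear in $W$. It therefore defines a Zariski open subset $U\subseteq A$, which contains the truncation of $W_0$.

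Suppose that the truncation of $W$ lies in $U$. Then $0=d_0(W)\leq\cdots\leq d_{D+1}(W)\leq D$, so $d_m(W)=d_{m+1}(W)$ for some $m\leq D$. This gives $\mm^m\subseteq J(W)+\mm^{m+1}$, and hence $\mm^m\subseteq J(W)$ because $J(W)$ is closed. Thus $W$ is Jacobi-finite, and $\Jac(Q,W)$ depends only on the truncation.

After shrinking $U$, the modules $I_i$ form algebraic families of constant dimension vector over $U$. The Euler characteristics of the fibres of a morphism of complex varieties form a constructible function. Hence $\mathbf{F}(Q,W)$ is constant on a non-empty principal open subset $U'\subseteq U$. Adding the polynomial which defines $U'$ to the countable family in Theorem \ref{t:generic}, we find a non-degenerate potential $W'$ whose truncation lies in $U'$. By Proposition \ref{p:comparison}, every $W\in U'$ is non-degenerate.

The integer points are Zariski dense in $A$, so we may choose $W\in U'$ with integer coefficients. Neither non-degeneracy nor Jacobi-finiteness is affected by a field extension. So both properties hold over $\Q$, and then over every field of characteristic zero.

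For $(3)$, a non-degenerate potential over $\C$ is Jacobi-finite by Proposition \ref{p:green-to-red}, so $(2)$ applies. The coefficients of a potential in characteristic zero generate a countable field, which embeds into $\C$. Hence the last assertion also follows from Proposition \ref{p:green-to-red}.
\end{proof}

\begin{remark}
Part $(3)$ applies to every quiver which is mutation-equivalent to one with a maximal green sequence. By \cite{FG}, this includes the quivers of all weighted projective lines. Example \ref{e:squid} shows that the existence statement in $(3)$ fails over each finite field.

Two questions remain open. We do not know whether every $2$-acyclic quiver has a non-degenerate potential over $\Q$ when infinite sums are allowed. Nor do we know whether some other quiver in the mutation class of $Q^\circ$ has a non-degenerate polynomial potential, since mutation need not preserve polynomiality.
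\end{remark}

\end{document}
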